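\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\ETrans}{ETrans}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cdh}{\mathrm{cdh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Splitting and cancellation over non-noetherian rings]
{On splitting and cancellation of projective modules over Laurent
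polynomial extensions of non-noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\it Mathematics Subject Classification: 13C10, 13B25, 19A13, 19D35.}

\vskip3mm

\noindent{\it Key words: projective modules, unimodular elements,
cancellation, Krull dimension.}

\vskip3mm

\begin{abstract}
Let $R$ be any commutative ring of Krull dimension $d$, let
$S=R[X_1,\dots,X_n,Y_1^{\pm1},\dots,Y_m^{\pm1}]$ and let $N=n+m\ge1$.
We prove that a finitely generated projective $S$-module of rank $r$ has a
unimodular element and is cancellative whenever $r\ge d+N$ or
$r>\dim(S)-N$. This answers three questions of Gupta. In one variable it
gives the bound $r\ge d+1$ known for noetherian rings. In several variables
that bound is false: for all $d\ge1$ and all $n,m$ we construct a ring $R$
and a projective $S$-module of rank $d+N-1$ with no unimodular element.
\end{abstract}

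\section{Introduction}

An element of a projective module $P$ is unimodular if it generates a free
direct summand of rank one. The module $P$ is cancellative if every
projective module stably isomorphic to $P$ is isomorphic to $P$. Let $R$ be
a ring of dimension $d$ and put
\[
S=R[X_1,\dots,X_n,Y_1^{\pm1},\dots,Y_m^{\pm1}],\qquad N=n+m .
\]

For noetherian $R$, a projective $S$-module of rank at least $d+1$ has a
unimodular element and is cancellative, however large $N$ is. For $N=0$
these are the theorems of Serre and Bass. In general the first assertion is
due to Bhatwadekar--Roy \cite{br} and Bhatwadekar--Lindel--Rao \cite{blr},
and the second to Rao \cite{rao88} and Lindel \cite{lindel}.

Heitmann \cite{heit} removed the noetherian hypothesis for $N=0$. For $d=0$
all projective $S$-modules of constant rank are free \cite{bc,kesh}. For
$N=1$, Yengui \cite{yengui} and Abedelfatah \cite{abed} showed that stably
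free modules of rank at least $d+1$ are free. Keshari \cite{kesh} extended
this to cancellation for projective modules satisfying a generic freeness
condition. He also treated stably free modules in several variables when
$\dim(S)=d+N$. The strongest result we know for arbitrary projective modules
is that of Gupta \cite{gupta}, again for $N=1$. He proved that $P$ has a
unimodular element if its rank is at least $\dim(S)$, a number which can be
as large as $2d+1$. He also proved that $P$ is cancellative if it has rank
at least $d+1$ and is known to have a unimodular element. He asked whether
rank $d+1$ always suffices in one variable (\cite{gupta}, Question 5.3), and
whether rank greater than $\dim(S)-N$ suffices in $N$ variables
(\cite{gupta}, Questions 4.9 and 5.4). The following theorem answers these
questions affirmatively.

\begin{theorem}{\rm(Theorems \ref{trans}, \ref{split}, \ref{canc})}\label{A}
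Let $R$ be a ring of finite dimension $d$, let $N\ge1$ and let $P$ be a
projective $S$-module of rank
\[
r>\min\{\,d+N-1,\ \dim(S)-N\,\}.
\]
Put $\fa=(X_1,\dots,X_n,Y_1-1,\dots,Y_m-1)$. Then the following hold.
\begin{itemize}
\item[1.] The map $\Um(P)\to\Um(P/\fa P)$ is surjective, and $P$ has a
unimodular element.
\item[2.] If $r\ge2$, then $\ETrans(S\oplus P,I)$ is transitive on
$\Um(S\oplus P,I)$ for every ideal $I$ of $R$.
\item[3.] $P$ is cancellative.
\end{itemize}
\end{theorem}

In one variable, then, the noetherian hypothesis is superfluous.

\begin{corollary}{\rm(Corollary \ref{one})}
For every ring $R$ of dimension $d$, projective modules of rank at least
$d+1$ over $R[X]$ or $R[X,1/X]$ have a unimodular element and are
cancellative.
\end{corollary}

One might hope for the same in any number of variables. We show that this
fails, and that the bound $r\ge d+N$ for the existence of unimodular
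elements is optimal for every $d\ge1$ and every $n,m$.

\begin{theorem}{\rm(Theorem \ref{sharp})}\label{B}
Let $d\ge1$ and $n+m=N\ge1$. There are a domain $R$ of dimension $d$ and a
projective $S$-module of rank $d+N-1$ which has no unimodular element.
\end{theorem}

Thus the theorem of Bhatwadekar and Roy is already false for $R[X_1,X_2]$
with $R$ a one dimensional non-noetherian ring. The closest precedent for
Theorem \ref{B} is the recent work of Kelly \cite{kelly}, who constructs
rings of dimension one with $K_{-j}\neq0$ for large $j$. Negative $K$-groups
of $R$ contribute to $K_0(S)$ through the Laurent variables. Our rings are
also obtained by a limit process, but to reach polynomial variables we use a
different invariant, the description of $NK_0$ by Corti\~nas, Haesemeyer,
Walker and Weibel \cite{chww}. We do not know whether the bound $r\ge d+N$
is optimal for cancellation when $N\ge2$.

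As an application we extend Theorem 1.4 of \cite{gupta} to any number of
variables.

\begin{theorem}{\rm(Theorem \ref{prufer})}
If $R$ has dimension $d$ and is of finite type over a Pr\"ufer domain, then
the conclusions of Theorem \ref{A} hold for all $r\ge d+1$ and all $N\ge1$.
\end{theorem}

In section 2 we show that a unimodular element can be moved so that an order
ideal contains a monic polynomial. The noetherian proofs get this from a
height estimate. We instead use $N$ coordinates to make the zero locus
quasi-finite over $R$, and apply Heitmann's argument to the remaining $d$.
Sections 3 and 4 deal with transitivity and with unimodular elements. They
rest on ideas of Lindel \cite{lindel}, with a maximal counterexample in place
of induction on the dimension. Section 5 contains the examples, and section 6
the results on cancellation.

{\bf Throughout, rings are commutative with identity and need not be
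noetherian. Projective modules are finitely generated of constant rank.
Dimension means Krull dimension, and the zero ring has dimension $-1$.}

\section{Preliminaries}

Let $R$ be a nonzero ring of finite dimension and let $S$ be as above with
$N\ge1$. Then $\dim(S)$ is finite and at least $\dim(R)+N$. We list the
variables as $T_1,\dots,T_N$, with the $m$ Laurent variables first, and write
$T=T_1$. We put
\[
e(S)=\min\{\dim(R)+N-1,\ \dim(S)-N\}.
\]
Then $e(S)\ge\dim(R)$. The number $e(S)$ does not increase when $R$ is
replaced by a nonzero quotient, and it is unchanged when $R$ is replaced by
an integral extension.

For an element $p$ of a projective $S$-module $P$, the order ideal is
$O(p)=\{\phi(p):\phi\in\Hom(P,S)\}$. Its formation commutes with base change,
and $\Um(P)=\{p:O(p)=S\}$.

An element of $A[T,1/T]$ is bimonic if its highest and lowest coefficients
are $1$. The word \emph{(bi)monic} means monic for a polynomial variable and
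bimonic for a Laurent variable. If the highest and lowest coefficients $u,u'$
of $f\in A[T,1/T]$ are units, then the multiple $(u^{-1}T+u'^{-1})f$ of $f$
is bimonic.

\begin{lemma}\label{generic}
If $P$ is a projective $S$-module, then $P_s$ is free for some non-nilpotent
$s\in R$.
\end{lemma}

\begin{proof}
Let $\fp$ be a minimal prime of $R$. Projective modules over Laurent
polynomial rings over a field are free (Quillen, Suslin, Swan \cite{swan}).
As $\fp S_\fp$ is a nil ideal, $P_\fp$ is free. By finite presentation $P_s$
is free for some $s\notin\fp$.
\end{proof}

The next lemma is Heitmann's \cite{heit}, in the form given in
(\cite{gupta}, Theorem 2.4). We recall the argument.

\begin{lemma}\label{heit}
Let $\Sigma$ be a multiplicative subset of a ring $A$ with
$\dim(\Sigma^{-1}A)<k$. Let $a\in\Sigma$ and $b_1,\dots,b_k\in A$. There are
$c_i\in A$ such that the ideal $(b_1+ac_1,\dots,b_k+ac_k)$ meets $\Sigma$.
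\end{lemma}

\begin{proof}
If $k=0$, then $0\in\Sigma$. Let $k\ge1$. The ideal
$I=(b_k)+(\sqrt0:b_k)$ lies in no minimal prime, so
$\dim\Sigma^{-1}(A/I)<k-1$. By induction there are $c_1,\dots,c_{k-1}$ and
$x\in(\sqrt0:b_k)$ such that $J+(b_k,x)$ meets $\Sigma$, where
$J=(b_i+ac_i:i<k)$. Take $c_k=x$. A prime containing $J$ and $b_k+ax$
contains $b_k$, because $b_kx$ is nilpotent. So it contains $a$ or $x$, and
in either case it meets $\Sigma$.
\end{proof}

\begin{lemma}\label{top}
Let $\fP$ be a prime of $S$ and $\fp=\fP\cap R$.
\begin{itemize}
\item[1.] If $\height(\fP)=\dim(S)$, then $\fp$ and $\fP$ are maximal.
\item[2.] If $\fp$ and $\fP$ are maximal, then $\fP$ contains a (bi)monic
polynomial in $T$ with coefficients in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
The special chain theorem (\cite{bmrh}, Theorem 1) states that
$\height(\fP)=\height(\fp S)+\height(\fP/\fp S)$. The last term is at most
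$N$. If $\fp$ is properly contained in a prime $\fm$, then
$\dim(S)\ge\height(\fm S)+N>\height(\fP)$. This proves 1. In 2 the field
$S/\fP$ is finite over $R/\fp$. The minimal polynomial of $T$ has a
(bi)monic multiple, which we lift to $R$.
\end{proof}

\begin{definition}
Let $S^{(i)}\subset S$ be the subring in the variables $T_1,\dots,T_i$. Put
$\cM_0=\{1\}$. Let $\cM_i$ consist of those $f\in S^{(i)}$ whose highest
coefficient in $T_i$ lies in $\cM_{i-1}$ and, if $i\le m$, whose lowest
coefficient in $T_i$ also lies in $\cM_{i-1}$. We write $\cM=\cM(R)=\cM_N$.
\end{definition}

The $\cM_i$ form an increasing sequence of multiplicative sets of nonzero
divisors. A map from $R$ to a nonzero ring $R'$ carries $\cM(R)$ into
$\cM(R')$. For $N=1$ the following lemma is (\cite{bc}, Lemma 1) and
(\cite{gupta}, Lemma 2.13). Such localizations in several variables are
studied in \cite{gy}.

\begin{lemma}\label{dimM}
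$\dim(\cM^{-1}S)\le\dim(S)-N$.
\end{lemma}

\begin{proof}
The ring $\cM_{i-1}^{-1}S$ is a Laurent polynomial ring in $T_i,\dots,T_N$
over $A=\cM_{i-1}^{-1}S^{(i-1)}$. A (bi)monic polynomial in $T_i$ over $A$
becomes an element of $\cM_i$ on clearing denominators. By Lemma \ref{top},
$\cM_i$ meets every prime of $\cM_{i-1}^{-1}S$ of largest height. Hence
$\dim(\cM_i^{-1}S)<\dim(\cM_{i-1}^{-1}S)$.
\end{proof}

We use the change of variables of Nagata and Suslin \cite{suslin}. Given an
integer $L\ge2$, put $w_i=L^{i-1}$, and for $2\le i\le N$ put
\[
T_i'=\begin{cases}
T_i-T^{w_i}&\text{if } m=0,\\
T_iT^{-w_i}&\text{if } i\le m,\\
T_i-T^{w_i}-T^{-w_i}&\text{if } 1\le m<i.
\end{cases}
\]
Let $A_L$ be the $R$-algebra generated by the $T_i'$ and by $1/T_i'$ for
$i\le m$. Then $S=A_L[T]$ if $m=0$, and $S=A_L[T,1/T]$ if $m\ge1$.

\begin{lemma}\label{nagata}
If $f\in\cM$, then for all large $L$ the ideal $fS$ contains a (bi)monic
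polynomial in $T$ over $A_L$.
\end{lemma}

\begin{proof}
Over $A_L$ the monomial $\prod T_i^{\alpha_i}$ has highest degree
$\sum\alpha_iw_i$ in $T$. If $m\ge1$, its lowest degree is
$\sum_{i\le m}\alpha_iw_i-\sum_{i>m}\alpha_iw_i$. The corresponding
coefficients are units of $A_L$. Let $L$ be large. Among the monomials of
$f$, the first sum is largest only at the one reached by taking highest
coefficients successively in $T_N,\dots,T_1$. The second sum is smallest only
at the one reached by taking highest coefficients in the polynomial variables
and lowest coefficients in the Laurent variables. Both monomials occur in $f$
with coefficient $1$. So the highest coefficient of $f$ over $A_L$ is a unit,
and so is the lowest if $m\ge1$.
\end{proof}

The point of the next lemma is that one choice of the $c_i$ serves for all
fibres.

\begin{lemma}\label{cut}
Let $a,b_1,\dots,b_N\in S$. There are $c_1,\dots,c_N\in S$ such that all
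fibres of $\Spec\bigl(S_a/(b_1+ac_1,\dots,b_N+ac_N)\bigr)\to\Spec(R)$ have
dimension at most zero.
\end{lemma}

\begin{proof}
Suppose $c_1,\dots,c_{i-1}$ have been chosen so that the first $i-1$
equations define fibres of dimension at most $N-i+1$ in $\Spec(S_a)$. Choose
a monomial $\mu$ in the Laurent variables such that $\mu a$, $\mu b_i$ and
the $\mu(b_l+ac_l)$, $l<i$, are polynomials. Let $\delta\ge1$ bound their
degrees. Put $D=\delta^N$, choose an integer $L>2\delta D$, and set
\[
c_i=T_1^{L}+T_2^{L^2}+\dots+T_N^{L^N}.
\]

Let $k$ be an algebraic closure of the residue field at a prime of $R$. Let
$U\subset\mathbb A^N_k$ be the open set where the Laurent variables and $a$
do not vanish. Let $W$ be an irreducible component of the common zero set in
$\mathbb A^N_k$ of the $\mu(b_l+ac_l)$, $l<i$, such that $W$ meets $U$ and
$\dim W>0$. It suffices to show that $b_i+ac_i$ does not vanish identically
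on $W\cap U$. Suppose it does.

By B\'ezout's inequality (\cite{fulton}, Example 8.3.1), $\deg W\le D$.
Cutting by general hyperplanes, we find an irreducible curve $C\subset W$ of
degree at most $D$ which meets $U$. Let $\nu$ be a normalized valuation of
$k(C)/k$. If a polynomial $\phi$ of degree at most $\delta'$ is nonzero on
$C$, then $|\nu(\phi)|\le\delta'D$, since $\phi$ has at most $\delta'D$ zeros
and at most $\delta'D$ poles on the smooth projective model of $C$.

As $C$ is affine, we can choose $\nu$ so that some $\nu(T_l)$ is negative.
Take the largest such $l$. The $l$-th term of $c_i$ has value at most $-L^l$.
The earlier terms have value at least $-DL^{l-1}>-L^l$, and the later terms
have value at least $0$. So $c_i\ne0$ on $C$ and $\nu(c_i)\le-L$. But
$c_i=-\mu b_i/\mu a$ on $C$, which gives $\nu(c_i)\ge-2\delta D>-L$. This is
a contradiction.
\end{proof}

\begin{proposition}\label{rows}
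Let $R'$ be a nonzero localization of $R$, let $S'=R'\otimes_RS$ and let
$r>e(S')$. Given $a,b_1,\dots,b_r\in S$, there are $c_1,\dots,c_r\in S$ such
that every prime of $S'$ containing all the $b_i+ac_i$ either contains $a$ or
meets $\cM(R')$.
\end{proposition}

\begin{proof}
Put $B=\cM(R')^{-1}S'_a$. Then $B=\Sigma^{-1}S$, where $\Sigma$ is the set of
elements of $S$ which become units in $B$, and $a\in\Sigma$. We must make the
$b_i+ac_i$ generate the unit ideal of $B$. If $r>\dim(S')-N$, then
$\dim(B)<r$ by Lemma \ref{dimM}, and Lemma \ref{heit} applies.

Now let $r\ge\dim(R')+N$. Choose $c_1,\dots,c_N$ by Lemma \ref{cut} and put
$J=(b_i+ac_i:i\le N)\subset S$. We claim that $\dim(B/JB)<\dim(R')$. Since
the fibres have dimension at most zero, a strict chain of primes of $B/JB$
contracts to a strict chain in $R'$. Suppose a member of the chain lies over
a maximal ideal $\fm$ of $R'$. Its residue field is finite over $R'/\fm$,
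since it is a point of a zero dimensional $R'/\fm$-scheme of finite type. The
corresponding prime of $S'$ is therefore maximal, and it meets $\cM(R')$ by
Lemma \ref{top}. This is impossible for a prime coming from $B$. So the
contracted chain contains no maximal ideal, which proves the claim.

Thus $\dim(B/JB)<r-N$. Lemma \ref{heit}, applied to the ring $S/J$ and the
elements $b_{N+1},\dots,b_r$, supplies the remaining $c_i$.
\end{proof}

We pass to projective modules as in (\cite{gupta}, Theorem 2.5).

\begin{corollary}\label{monic}
Let $P$ be a projective $S$-module of rank $r>e(S)$ and let
$(a,p)\in\Um(S\oplus P)$. Then $O(p+aq)$ meets $\cM$ for some $q\in P$.
\end{corollary}

\begin{proof}
Let $Z(p)$ be the set of primes containing $O(p)$ and disjoint from $\cM$.
Let $f\in S$ be such that $P_f$ is free, with basis $p_1,\dots,p_r\in P$.
Write $f^lp=\sum b_ip_i$ in $P_f$ with $b_i\in S$. Apply Proposition
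\ref{rows} to $af^{l+1},b_1,\dots,b_r$ with $R'=R$, and put
$p'=p+af\sum c_ip_i$. Every prime in $Z(p')$ contains $af$. It does not
contain $a$, since $(a,p')$ is unimodular. So it contains $f$, and since
$p'\equiv p \pmod f$ we get $Z(p')\subset Z(p)\cap V(f)$. Repeat this for
finitely many such $f$ generating the unit ideal. We reach an element $p+aq$
with $Z(p+aq)=\emptyset$.
\end{proof}

\section{Action of transvections}

\begin{definition}
Let $P$ be a projective $S$-module. The group $\ETrans(S\oplus P)$ is
generated by the elementary transvections
\[
(a,p)\mapsto(a+\phi(p),p),\qquad (a,p)\mapsto(a,p+aq),
\]
where $\phi\in P^*$ and $q\in P$. For an ideal $I$ of $R$, the group
$\ETrans(S\oplus P,I)$ is the normal subgroup generated by those with
$\phi\in IP^*$ or $q\in IP$. We write $e_1=(1,0)$, and $\Um(S\oplus P,I)$ for
the set of unimodular elements congruent to $e_1$ modulo $I$.
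\end{definition}

Elementary transvections lift along surjections of rings. For $P=S^r$ with
$r\ge2$, the group $\ETrans(S\oplus P)$ is the elementary group
$\E_{r+1}(S)$, and $\ETrans(S\oplus P,I)$ is contained in the relative
elementary group $\E_{r+1}(S,IS)$. We need two known results, valid for any
ring $A$ and $r\ge2$.

\begin{itemize}
\item[(R)] (Rao \cite{rao85}.) A unimodular row of length $r+1$ over $A[T]$
with a monic entry can be carried to $e_1$ by $\E_{r+1}(A[T])$.
\item[(K)] (van der Kallen \cite{vdk}, Lemma 2.2.) For an ideal $J$ of $A$,
every element of $\E_{r+1}(A,J)$ is a product of elementary matrices
$E_{1i}(x)$ with $x\in J$ and $E_{i1}(y)$ with $y\in A$.
\end{itemize}

\begin{proposition}\label{free}
If $r\ge2$ and $r>e(S)$, then $\E_{r+1}(S)$ is transitive on $\Um(S^{r+1})$.
\end{proposition}

\begin{proof}
Let $(a,b_1,\dots,b_r)$ be unimodular. By Corollary \ref{monic} and Lemma
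\ref{nagata} we may assume that $(b_1,\dots,b_r)$ contains a (bi)monic
polynomial $f$ in $T$ over some $A=A_L$. If $m=0$, adding $T^Mf$ to $a$ with
$M$ large makes $a$ monic, and (R) applies.

If $m\ge1$, adding $(T^M+T^{-M})f$ makes $a$ bimonic. The matrices
$\mathrm{diag}(T^k,T^{-k})$ are elementary, so we may assume that $a\in A[T]$
is monic with $a(0)=1$. Then $A[T]/(a)=S/(a)$. Subtracting multiples of $a$,
we make all the $b_i$ lie in $A[T]$. The row is now unimodular over $A[T]$,
and (R) applies again.
\end{proof}

The following excision argument is standard; see (\cite{gupta}, Remark 3.4
and Lemma 3.5).

\begin{lemma}\label{double}
Let $I$ be an ideal of $R$ and let
$\tilde R=\{(x,y)\in R\times R:x-y\in I\}$, an integral extension of the
diagonal $R$. Put $\tilde S=\tilde R\otimes_RS$ and
$\tilde P=\tilde R\otimes_RP$. If $\ETrans(\tilde S\oplus\tilde P)$ is
transitive on $\Um(\tilde S\oplus\tilde P)$, then $\ETrans(S\oplus P,I)$ is
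transitive on $\Um(S\oplus P,I)$.
\end{lemma}

\begin{proof}
Let $v\in\Um(S\oplus P,I)$. Every prime of $\tilde S$ contains the kernel of
one of the two projections to $S$, so $\tilde v=(e_1,v)$ is unimodular.
Choose $\tau\in\ETrans(\tilde S\oplus\tilde P)$ with $\tau\tilde v=e_1$. Let
$\tau_0$ be the first projection of $\tau$, viewed over $\tilde S$ through
the diagonal. It fixes $e_1$. Each elementary transvection over $\tilde S$ is
the product of one defined over the diagonal and one relative to the ideal
$0\times I$. Collecting the diagonal factors of $\tau$, whose product is
$\tau_0$, we find that $\tau_0^{-1}\tau$ lies in
$\ETrans(\tilde S\oplus\tilde P,0\times I)$. Its second projection lies in
$\ETrans(S\oplus P,I)$ and carries $v$ to $e_1$.
\end{proof}

In the next proof, the transfer from a free module to $P$ follows Lindel
\cite{lindel} and Dhorajia--Keshari \cite{dk}.

\begin{theorem}\label{trans}
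Let $P$ be a projective $S$-module of rank $r\ge2$ with $r>e(S)$. Then
$\ETrans(S\oplus P,I)$ is transitive on $\Um(S\oplus P,I)$ for every ideal
$I$ of $R$.
\end{theorem}

\begin{proof}
Since $e(\tilde S)=e(S)$, Lemma \ref{double} reduces us to $I=R$. Let
$v\in\Um(S\oplus P)$. Call an ideal $J$ of $R$ good if some element of the
orbit of $v$ is congruent to $e_1$ modulo $J$. If the union of a chain of
ideals is good, so is a member of the chain. Suppose the zero ideal is not
good. By Zorn's lemma there is an ideal maximal among those which are not
good. Dividing by it, we may assume that the zero ideal is the only one which
is not good.

Choose $s$ as in Lemma \ref{generic}. After replacing $s$ by a power, we have
maps $\iota:S^r\to P$ and $\phi:P\to S^r$ such that $\iota\phi$ and
$\phi\iota$ are multiplication by $s$. Since $s^2\ne0$, the ideal $s^2R$ is
good. So we may assume that $v=(a,s^2p')$ with $a\equiv1\pmod{s^2}$. Put
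$c=s\phi(p')$. Then $v=(a,\iota(c))$, so $(a,c)\in\Um(S^{r+1},sR)$.

By Proposition \ref{free} and Lemma \ref{double}, an element of
$\E_{r+1}(S,sS)$ carries $(a,c)$ to $e_1$. By (K) this can be done by a
sequence of operations
\[
(a,c)\mapsto(a+s\lambda(c),c),\qquad (a,c)\mapsto(a,c+ay),
\]
with $\lambda\in(S^r)^*$ and $y\in S^r$. The map $(a,c)\mapsto(a,\iota(c))$
intertwines these with the elementary transvections of $S\oplus P$ given by
$\lambda\phi\in P^*$ and $\iota(y)\in P$. Hence $v$ lies in the orbit of
$e_1$, a contradiction.
\end{proof}

\section{Existence of unimodular elements}

In this section we put $t=T$ if $m=0$, and $t=T-1$ if $m\ge1$. The
substitution in Step 2 below is a form of a device of Lindel \cite{lindel}.
Step 1 makes it available for a Laurent variable.

\begin{proposition}\label{lift}
Let $P$ be a projective $S$-module of rank $r>e(S)$. Let $s\in R$ be a
non-nilpotent element such that $P_s$ is free, and let $p\in P$ satisfy
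$O(p)+stS=S$. Then $p+tP$ contains a unimodular element.
\end{proposition}

\begin{proof}
By Corollary \ref{monic} with $a=st$, we may assume that $O(p)$ meets $\cM$.

\medskip\noindent
{\bf Step 1.} {\it There are a ring $A=A_L$, an element $b\in1+sA$ and a
basis of $P_s$, such that the coordinates $f_1,\dots,f_r$ of $p$ lie in
$A_s[T]$ and the ideal $I=(f_1,\dots,f_r)A_s[T]$ contains $b$.}

For all large $L$, the ideal $O(p)$ contains a (bi)monic polynomial over
$A=A_L$, so that $S/O(p)$ is finite over $A$. As $s$ is a unit in $S/O(p)$,
it is a unit in the subring $A/(O(p)\cap A)$. Hence $O(p)$ contains some
$b_0\in1+sA$. If $m=0$, we take $b=b_0$ and any basis.

Let $m\ge1$. Start with any basis, so that $f_i\in S_s$. Put
$R'=R_{s(1+sR)}$ and $S'=R'\otimes_RS$, and suppose first that $R'\neq0$. No
maximal ideal of $R$ survives in $R'$. Therefore $\dim(R')<\dim(R)$, and
$\dim(S')<\dim(S)$ by Lemma \ref{top}. It follows that $r-1>e(S')$. Apply
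Proposition \ref{rows} to the localization $R'$ of $R_s$, with $a=f_r$ and
the $r-1$ elements $f_1,\dots,f_{r-1}$. After a change of basis of $P_s$,
every prime of $S'$ containing $f_1,\dots,f_{r-1}$ either meets $\cM(R')$ or
contains $f_r$. In the second case it contains $O(p)$, so it meets $\cM(R')$
as well. Thus $(f_1,\dots,f_{r-1})S'$ meets $\cM(R')$.

Now fix $L$ so large that Lemma \ref{nagata} applies both to this ideal and
to $O(p)$. Then $(f_1,\dots,f_{r-1})S'$ contains an element of
$(R'\otimes_RA)[T]$ with constant term $1$. This is also true, trivially,
when $R'=0$. Multiplying by a suitable element of $1+sR$, we obtain
\[
g\in(f_1,\dots,f_{r-1})S_s\cap A_s[T]\quad\text{with}\quad g(0)=u\in1+sR .
\]
Choose $M$ with $T^Mf_i\in TA_s[T]$ for all $i$. A further change of basis
replaces the coordinates by
\[
T^Mf_1,\ \dots,\ T^Mf_{r-1},\ T^Mf_r+g .
\]
These lie in $A_s[T]$, and the ideal $I$ which they generate satisfies
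$u\in I+(T)$. Since $IS_s=O(p)S_s$, we have $T^jb_0\in I$ for some $j\ge0$.
Hence $b=u^jb_0\in I$.

\medskip\noindent
{\bf Step 2.} Multiplying by a power of $s$, we may assume that the basis
comes from $P$. Choose $k\ge1$ such that all the $s^{k-1}f_i$ come from
$A[T]$. Replacing $b$ by its multiple $1-(1-b)^k$, we may assume that
$b\in1+s^kA$. Let $h$ be the $A_s$-algebra endomorphism of $A_s[T]$ with
$h(t)=bt$. Then $h(T)-T=(b-1)t$, so each $h(f_i)-f_i$ lies in the image of
$stA[T]$. Consequently there is $q\in p+stP$ whose coordinates in $P_s$ are
$h(f_1),\dots,h(f_r)$.

Since $p$ is unimodular modulo $t$ and $A_s[T]/(t)=S_s/(t)$, the ideal $I$
contains an element $1+ty$. So the ideal generated by the $h(f_i)$ contains
both $h(b)=b$ and $1+bt\,h(y)$, and is the unit ideal. Thus $q$ is unimodular
in $P_s$. It is unimodular modulo $s$ because $p$ is. Hence $q\in\Um(P)$.
\end{proof}

\begin{theorem}\label{split}
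Let $P$ be a projective $S$-module of rank $r>e(S)$. Then
$\Um(P)\to\Um(P/\fa P)$ is surjective, and $P$ has a unimodular element.
\end{theorem}

\begin{proof}
We first show that $\Um(P)\to\Um(P/tP)$ is surjective. Let $p\in P$ be
unimodular modulo $t$. Call an ideal $J$ of $R$ good if $O(q)+JS=S$ for some
$q\in p+tP$. Suppose the zero ideal is not good. As in the proof of Theorem
\ref{trans}, we may pass to a quotient of $R$ in which it is the only ideal
that is not good. Choose $s$ by Lemma \ref{generic}. As $sR$ is good, we may
assume that $O(p)+sS=S$. Then $O(p)+stS=S$, and Proposition \ref{lift} gives
a contradiction.

If $N\ge2$, then $S/tS$ is a ring of the same kind in $N-1$ variables. We
have $e(S/tS)\le e(S)$, because $\dim(S)\ge\dim(S/tS)+1$. The first assertion
follows by induction on $N$. Finally $r>\dim(R)$, so the $R$-module $P/\fa P$
has a unimodular element by Heitmann's theorem (\cite{heit}; see also
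\cite{gupta}, Corollary 2.7).
\end{proof}

\section{Modules without unimodular elements}

In this section a variety is an integral separated scheme of finite type over
$\QQ$, and differential forms are taken over $\QQ$. The $\cdh$ cohomology of
a $\QQ$-algebra is the direct limit of that of its finitely generated
subalgebras. We use the following results.

\begin{itemize}
\item[(C1)] (\cite{chw}, Corollary 2.5 and Theorem 2.7.) On smooth varieties
the $\cdh$ and Zariski cohomology of $\Omega^i$ agree. A blow-up square gives
a Mayer--Vietoris sequence in $\cdh$ cohomology.
\item[(C2)] (\cite{chww}, Theorem 0.4.) Let $A$ be any commutative
$\QQ$-algebra and let $NK_0(A)$ be the kernel of $K_0(A[T])\to K_0(A)$,
$T\mapsto0$. For $i\ge2$, the subspace of $NK_0(A)$ on which each Adams
operation $\psi^k$ acts as $k^i$ is isomorphic to
$H^{i-1}_{\cdh}(A,\Omega^{i-1})\otimes_\QQ T\QQ[T]$.
\end{itemize}

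We shall shrink the complement of the vertex of a cone to its generic point
while keeping a cohomology class nonzero.

\begin{definition}
Let $X$ be a variety and $W\subset X$ a closed subset. A class
$\eta\in H^j(X,\cO_X)$ is detected on $W$ if $W$ is proper over $\QQ$ and
$\eta$ has nonzero restriction to some closed subscheme supported in $W$.
\end{definition}

\begin{lemma}\label{formal}
Let $X$ be a variety with rational singularities and $\rho:Y\to X$ a proper
birational map from a smooth variety. If $\eta$ is detected on $W$, then
$\rho^*\eta$ is detected on $\rho^{-1}(W)$.
\end{lemma}

\begin{proof}
We have $R\rho_*\cO_Y=\cO_X$. Let $\hat X$ and $\hat Y$ be the formal
completions along $W$ and $\rho^{-1}(W)$. The comparison theorem
(\cite{ega}, 4.1.5) gives $H^j(\hat X,\cO)\cong H^j(\hat Y,\cO)$. The image
of $\eta$ in this group is nonzero. The infinitesimal neighbourhoods of
$\rho^{-1}(W)$ are proper, so their cohomology groups are finite dimensional
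and satisfy the Mittag-Leffler condition. Hence $H^j(\hat Y,\cO)$ is the
inverse limit of their $j$-th cohomology groups, and $\rho^*\eta$ is nonzero
on one of them.
\end{proof}

\begin{lemma}\label{remove}
Let $X$ be a smooth variety and let $W,D$ be closed subsets different from
$X$. Suppose $\eta\in H^j(X,\cO_X)$ is detected on $W$. There is a birational
morphism $\pi:X'\to X$ from a smooth variety, not necessarily proper, such
that $\pi^{-1}(D)\subset\pi^{-1}(W)$ and $\pi^*\eta$ is detected on a closed
subset of $\pi^{-1}(W)$.
\end{lemma}

\begin{proof}
By resolution of singularities and Lemma \ref{formal}, we may assume that $W$
and $D$ are divisors whose union has simple normal crossings. We may discard
the components of $D$ which lie in $W$. Choose an effective divisor $W_1$
with support $W$ such that $\eta|_{W_1}\ne0$.

Let $V\to X$ be the spectrum of the $\cO_X$-subalgebra of the function field
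generated by $\cO_X(D-W_1)$. If $f$ and $g$ are local equations of $W_1$ and
$D$, then $V$ is locally the hypersurface $gz=f$ in $X\times\mathbb A^1$. So
the inverse image of $D$ in $V$ lies over $W$. The local equations $z=0$
define a closed subscheme of $V$ which maps isomorphically onto $W_1$. The
pullback of $\eta$ is therefore detected on its support.

Locally $V$ is \'etale over the product of an affine space and a hypersurface
\[
y_1\cdots y_l\,z=x_1^{a_1}\cdots x_k^{a_k},\qquad a_i\ge1 .
\]
This is an irreducible binomial hypersurface, hence a toric variety. At a
singular point, two of $y_1,\dots,y_l,z$ and one of the $x_i$ vanish. So the
hypersurface is regular in codimension one, and hence normal. Normal toric
varieties have rational singularities (\cite{cls}, Theorem 11.4.2), and so
$V$ does too. Take a resolution $X'\to V$ and apply Lemma \ref{formal} again.
\end{proof}

\begin{proposition}\label{ring}
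For each $j\ge1$ there is a one dimensional local domain $R=\QQ\oplus\fm$
such that $H^j_{\cdh}(A,\Omega^j)\ne0$ for every ring $A$ obtained from $R$
by adjoining $j$ variables, each either polynomial or Laurent.
\end{proposition}

\begin{proof}
Let $E\subset\mathbb P^{j+1}_\QQ$ be the Fermat hypersurface of degree $j+3$.
Its canonical sheaf is $\cO_E(1)$, so $H^j(E,\cO_E(1))\ne0$. Let $B_0$ be its
homogeneous coordinate ring and $K$ the fraction field of $B_0$. The blow-up
$X_0$ of the vertex of $\Spec(B_0)$ is smooth, with exceptional divisor $E$,
and
\[
H^j(X_0,\cO)=\bigoplus_{i\ge0}H^j(E,\cO_E(i)).
\]
Choose $\eta_0\ne0$ in the summand $i=1$. Its restriction to $2E$ is nonzero,
so $\eta_0$ is detected on $E$. Its restriction to the reduced divisor $E$ is
zero. By (C1), $\eta_0$ is the pullback of a class
$\xi\in H^j_{\cdh}(B_0,\cO)$.

The field $K$ is countable. List its nonzero elements as $g_1,g_2,\dots$.
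Apply Lemma \ref{remove} repeatedly, taking for $D$ at the $i$-th step the
support of the divisor of $g_i$ on $X_{i-1}$. We obtain birational morphisms
of smooth varieties
\[
X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots
\]
with the following properties, where $F_i\subset X_i$ is the inverse image of
$E$. The pullback $\eta_i$ of $\eta_0$ is detected on a closed subset of
$F_i$, and $g_i$ is a unit on $X_i-F_i$. In particular $\eta_i\neq0$ and
$F_i\ne\emptyset$.

Let $\fm_i\subset K$ be the set of regular functions on $X_i$ which vanish on
$F_i$. These sets increase with $i$. Put $\fm=\bigcup\fm_i$ and
$R=\QQ\oplus\fm$. Then $R$ is a subring of $K$ containing $B_0$, and $\fm$ is
a nonzero maximal ideal. Let $x,g\in\fm$ be nonzero. For large $i$ we have
$x\in\fm_i$, and the divisor of $g$ on $X_i$ is supported on $F_i$. So
$x^M/g$ is regular on $X_i$ for large $M$, and $x^{M+1}\in g\fm$. Every
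nonzero prime of $R$ contains some such $g$, hence contains $\fm$. Thus
$\Spec(R)=\{0,\fm\}$.

Write $A=R\otimes_\QQ\cO(G)$, where $G$ is a product of $j$ copies of
$\mathbb A^1$ or $\mathbb G_m$. Let $\theta\in\Omega^j(G)$ be the wedge
product of the differentials of the coordinates. Pulling back $\xi$ and
multiplying by $\theta$ gives a class
$\xi\theta\in H^j_{\cdh}(\Spec(B_0)\times G,\Omega^j)$. Suppose its image in
$H^j_{\cdh}(A,\Omega^j)$ is zero. Then it is zero on $\Spec(B)\times G$ for a
finitely generated algebra $B$ with $B_0\subset B\subset R$. For large $i$
the map $X_i\to\Spec(B_0)$ factors through $\Spec(B)$, so the class is zero
on $X_i\times G$. But by (C1) it is there the nonzero element
$\eta_i\otimes\theta$ of the direct summand
$H^j(X_i,\cO)\otimes_\QQ\Omega^j(G)$ of $H^j(X_i\times G,\Omega^j)$. This is
a contradiction.
\end{proof}

\begin{proposition}\label{dimone}
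Let $N=n+m\ge2$ and let $R$ be the ring of Proposition \ref{ring} for
$j=N-1$. Then some projective $S$-module of rank $N$ has no unimodular
element.
\end{proposition}

\begin{proof}
Write $S=A[T]$ or $A[T,1/T]$, where $A$ involves the other $N-1$ variables.
The $\QQ$-vector space $NK_0(A)$ injects into $K_0(S)$; in the Laurent case
this is part of Bass's fundamental theorem (\cite{kbook}, III.3). By (C2) and
Proposition \ref{ring}, there is a non-torsion class $x\in K_0(S)$ of rank
zero with $\psi^kx=k^Nx$ for all $k\ge1$.

We compute in $K_0(S)\otimes\QQ$ with the operations $\lambda_u$ and
$\gamma_u=\lambda_{u/(1-u)}$ (\cite{kbook}, II.4). From
$\log\lambda_u(x)=\sum_{k\ge1}(-1)^{k-1}\psi^k(x)u^k/k$ we get
\[
\gamma_u(x)=\exp\bigl(x\,G_N(u)\bigr),\qquad
G_N(u)=\sum_{k\ge1}(-1)^{k-1}k^{N-1}\Bigl(\frac u{1-u}\Bigr)^k .
\]
Here $G_1=u$ and $G_{i+1}=u(1-u)G_i'$. So $G_N$ is a polynomial of degree $N$
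with leading coefficient $\pm(N-1)!$. The coefficient of $u^N$ in
$\gamma_u(x)$ therefore has the form $x\,(\pm(N-1)!+xy)$. Classes of rank
zero are nilpotent, so this coefficient is a unit multiple of $x$ and is
nonzero.

Suppose that every projective $S$-module of rank at least $N$ had a
unimodular element. Then $x=[Q]-[S^l]$ with $Q$ projective of rank $l<N$. The
series $\gamma_u(x)=\sum_{i\le l}[\Lambda^iQ]u^i(1-u)^{l-i}$ would be a
polynomial of degree less than $N$, which is a contradiction. So some
projective module of rank at least $N$ has no unimodular element. Its rank is
exactly $N$ by Theorem \ref{split}, since $e(S)\le N$.
\end{proof}

\begin{theorem}\label{sharp}
Let $d\ge1$ and $N=n+m\ge1$. There are a domain $R$ of dimension $d$ and a
projective $S$-module of rank $d+N-1$ without a unimodular element.
\end{theorem}

\begin{proof}
If $d=N=1$, extend a non-principal ideal of a Dedekind domain. Otherwise let
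$R_1=\QQ\oplus\fm$ be the ring of Proposition \ref{ring} for $j=d+N-2$, with
fraction field $K$. Put
\[
C=R_1[Z_1,\dots,Z_{d-1}],\qquad R=\QQ+\fm C,\qquad S_C=C\otimes_RS .
\]
The ring $S_C$ is obtained from $R_1$ by adjoining $d+N-1$ variables. By
Proposition \ref{dimone} it has a projective module $P_C$ of rank $d+N-1$
with no unimodular element. The rings $S\subset S_C$ share the ideal
$\fm S_C$, and $S_C/\fm S_C$ is a Laurent polynomial ring over $\QQ$. So
$P_C/\fm P_C$ is free. Milnor patching (\cite{kbook}, I.2.7) gives a
projective $S$-module $P$ with $S_C\otimes_SP\cong P_C$. This $P$ has no
unimodular element.

The ideal $\fm C$ is maximal in $R$, and $R_x=C_x$ for all $x\in\fm C$. So a
chain of primes of $R$ other than $\fm C$ corresponds to a chain in
$K[Z_1,\dots,Z_{d-1}]$, and $\dim(R)\le d$. If $\dim(R)<d$, then $P$ would
have a unimodular element by Theorem \ref{split}. Hence $\dim(R)=d$.
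\end{proof}

\section{Main results}

We now complete the proof of Theorem \ref{A} and draw its consequences.

\begin{theorem}\label{canc}
Let $R$ be a ring of finite dimension $d$ and let $N\ge1$. A projective
$S$-module $P$ of rank $r$ has a unimodular element and is cancellative in
each of the following cases.
\begin{itemize}
\item[(1)] $r\ge d+N$.
\item[(2)] $r>\dim(S)-N$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $r>e(S)$, so $P$ has a unimodular element by Theorem
\ref{split}. Suppose $S^k\oplus P\cong S^k\oplus P'$ with $k\ge1$. If $r=1$,
taking determinants gives $P\cong P'$. If $r\ge2$, Theorem \ref{trans} for
the module $S^{k-1}\oplus P$ lets us modify the isomorphism so that it sends
$e_1$ to $e_1$. Dividing by $Se_1$ gives
$S^{k-1}\oplus P\cong S^{k-1}\oplus P'$, and we conclude by induction on $k$.
\end{proof}

Case (2) and Theorem \ref{split} answer Questions 5.4 and 4.9 of
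\cite{gupta}. Case (1) with $N=1$ answers Question 5.3.

\begin{corollary}\label{one}
Let $R$ be any ring of dimension $d$ and let $S=R[X]$ or $R[X,1/X]$. Every
projective $S$-module of rank at least $d+1$ has a unimodular element and is
cancellative.
\end{corollary}

\begin{theorem}\label{prufer}
Let $R$ be a ring of dimension $d$ with $\dim(S)=d+N$, for example a ring of
finite type over a Pr\"ufer domain. Then the conclusions of Theorem \ref{A}
hold for all $r\ge d+1$.
\end{theorem}

\begin{proof}
The hypothesis gives $e(S)=d$. It remains to check the example. An algebra
$A$ of finite type over a Pr\"ufer domain is a strong S-ring (\cite{mm},
Corollary 3.6), and so $\dim A[X]=\dim(A)+1$. Applying this $N$ times, we see
that the polynomial ring in $N$ variables over $R$ has dimension $d+N$. The
ring $S$ is a localization of it and has dimension at least $d+N$.
\end{proof}

The examples of section 5 obstruct splitting only, and they leave the
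following open.

\begin{question}
Let $d\ge1$ and $N\ge2$. Are there a ring $R$ of dimension $d$ and a
projective $S$-module of rank $d+N-1$ which is not cancellative?
\end{question}

\end{document}
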